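# REIFENBERG PARAMETERIZATIONS WITHOUT SUMMABILITY OF THE ANGLES

Claude

*Autonomous unpublished manuscript*

**Résumé.** Le théorème bi-lipschitzien de David et Toro pour les ensembles à trous reste vrai sans sommabilité des angles entre les plans d'approximation : il suffit de contrôler la somme des carrés des distances normalisées de chaque point aux plans voisins. En dimension $d\ge3$, une borne sur la fonction de Jones ne suffit pas.

**Abstract.** We show that the bi-Lipschitz Reifenberg theorem of David and Toro for sets with holes needs no summability of the angles between the approximating planes. It is enough to bound, at each point, the sum of the squares of its normalized distances to the nearby planes. In dimensions $d\ge3$ we also show that this sum cannot be replaced with the Jones square function, even for subsets of very flat Reifenberg sets.

## 1. Introduction

This paper is about the bi-Lipschitz form of Reifenberg's theorem for sets with holes. We begin with the statement of David and Toro [DT].

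Set $r_k=10^{-k}$ and
$$d_{x,r}(F,F')=r^{-1}\max\Big\{\sup_{F\cap B(x,r)}\operatorname{dist}(\cdot,F'),\ \sup_{F'\cap B(x,r)}\operatorname{dist}(\cdot,F)\Big\}.$$
Let $E\subset B(0,1)\subset\mathbb R^n$ be closed, with $0\in E$. For $x\in E$ and $0<r\le10$ we are given a $d$-plane $P(x,r)$ through $x$, with
$$\operatorname{dist}(y,P(x,r))\le\varepsilon r\quad\text{for }y\in E\cap B(x,r).\tag{1.1}$$
For $k\ge0$ and $x,y\in E$ with $|x-y|\le100r_k$, we ask that
$$d_{x,r_k}(P(x,r_k),P(x,r_{k-1}))\le\varepsilon,\qquad d_{x,100r_k}(P(x,r_k),P(y,r_k))\le\varepsilon.\tag{1.2}$$
The variation of the planes is measured by
$$\varepsilon_k(x)=d_{x,r_k}(P(x,r_k),P(x,r_{k-1}))+\sup_{y\in E\cap B(x,r_{k+2})}d_{x,r_{k-1}}(P(x,r_k),P(y,r_k)).\tag{1.3}$$

**Theorem 1.4** ([DT], Theorems 1.10 and 1.21). *If (1.1) and (1.2) hold with $\varepsilon$ small, then $E\subset g(P(0,10))$ for a bi-Hölder homeomorphism $g$ of $\mathbb R^n$. If in addition $\sum_k\varepsilon_k(x)^2$ is bounded on $E$, then $g$ is bi-Lipschitz.*

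We shall replace $\varepsilon_k(x)$ with
$$b_k(x)=r_k^{-1}\sup_{y\in E\cap B(x,r_{k+2})}\operatorname{dist}(x,P(y,r_k)).\tag{1.5}$$
Clearly $b_k\le10\varepsilon_k$. There is no reverse inequality, since $b_k(x)$ does not see rotations of the planes about $x$.

**Theorem 1.6.** *For $0<d<n$ and $\tau>0$ there are $\varepsilon>0$ and $C\geq 1$ with the following property. Assume (1.1), (1.2), and*
$$\sum_{k\ge0}b_k(x)^2\le M\quad\text{for }x\in E.\tag{1.7}$$
*Then there is a bijection $g$ of $\mathbb R^n$ such that $E\subset g(P(0,10))$ and, with $K=e^{C(1+M)}$,*
$$|g(x)-x|\le\tau,\qquad K^{-1}|x-y|\le|g(x)-g(y)|\le K|x-y|\quad\text{for }x,y\in\mathbb R^n.\tag{1.8}$$
*Moreover $g(P(0,10))$ is $\tau$-Reifenberg-flat.*

As in [DT], $\varepsilon$ does not depend on $M$. Theorem 2.5 below is more general. Its hypothesis also follows from those of Theorems 1.13 and 1.18 of [DT], which concern sets without holes. It is strictly weaker even for such sets: it holds for slow logarithmic spirals, which are the example used in [DT] to show that their condition is not necessary. See Section 7.

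The statement one would like best involves the Jones numbers
$$\beta_\infty(x,r)=r^{-1}\inf_{P\ni x}\ \sup_{E\cap B(x,r)}\operatorname{dist}(\cdot,P).$$
It would say that (1.1), (1.2), and a bound on $\sum_k\beta_\infty(x,r_k)^2$ are enough. The Möbius strips of [DT] do not decide this, because they violate (1.2). We show that it is false when $d\ge3$.

**Theorem 1.9.** *Let $3\le d<n$ and $\varepsilon>0$. There is a compact set $E\subset\mathbb R^n$ that satisfies (1.1), (1.2), and $\sum_k\beta_\infty(x,r_k)\le\varepsilon$ for all $x\in E$, but has no bi-Lipschitz embedding in $\mathbb R^d$.*

So it is not enough to have one family of planes that is coherent and another that approximates $E$ well. Theorem 1.6 says that a single family with both properties is enough. We do not know whether Theorem 1.9 holds for $d=2$, and we do not claim that (1.7) is necessary.

Let us say a few words about earlier work. The bi-Hölder theorem without holes is due to Reifenberg [R]. Toro [To] obtained bi-Lipschitz parameterizations from square summability of the flatness. There are now versions in $C^{1,\alpha}$ [Gh], in Hilbert and Banach spaces [ENV], in metric spaces [BHS], and in parabolic geometry [HHM], and [DT] is a main tool in [AS]. As far as we know, the bi-Lipschitz estimates in these papers all go through a summability property of the transitions between neighboring planes or charts. In the other direction, an example of Huang, Bian, and Li [HBL, Theorem 1.3] shows for $d\ge3$ that a pointwise bound cannot be weakened to a Carleson condition.

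The usual projections change lengths by about $\varepsilon_k^2$, even at points that lie on all the planes, so we use rotations instead. This leaves an error of first order in $b_k$, which need not be summable. We compensate for it with a second motion, which depends on the distortion accumulated so far. The proof does not use Theorem 1.4.

Some ideas are borrowed. Keeping a quantity bounded by controlling its first variation at each scale goes back to Uchiyama [U], and a distortion energy is used in this way in [HBL] to construct quasisymmetric maps. Defining functions like those of Section 3 appear in [FMN]. Theorem 1.9 uses an extremal derivative, in the tradition of [BK]. We believe, from memory, that crossing strips and a lexicographically extremal derivative also occur in a recent OpenAI preprint on the Lang–Plaut problem, and we claim no novelty for that device.

The plan is as follows. Section 2 contains the main technical statement. The mapping is constructed in Sections 3 and 4, and estimated in Sections 5 and 6. Section 7 deduces Theorem 1.6 and compares it with [DT]. Section 8 proves Theorem 1.9.

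## 2. Coherent planes and the main technical statement

**Definition 2.1.** Let $E\subset\mathbb R^n$ be nonempty, and let $P_0$ be a $d$-plane. An *$\varepsilon$-coherent family* for $E$ consists of balls $B_{j,k}=B(x_{j,k},r_k)$ and $d$-planes $P_{j,k}$, for $k\ge0$ and $j\in J_k$, with these properties. For each $k$ the centers are $r_k$-separated and the balls $3B_{j,k}$ cover $E$. All the $P_{j,0}$ are equal to $P_0$. Finally,
$$\operatorname{dist}(y,P_{j,k})\le\varepsilon r_k\quad\text{for }y\in E\cap10B_{j,k},\tag{2.2}$$
$$\operatorname{Angle}(P_{j,k},P_{i,l})\le\varepsilon\quad\text{if }|k-l|\le1\text{ and }E\cap10B_{j,k}\cap10B_{i,l}\ne\emptyset.\tag{2.3}$$

We do not ask that $x_{j,k}\in P_{j,k}$. For $y\in E$ set
$$\gamma_k(y)=r_k^{-1}\max\big\{\operatorname{dist}(y,P_{j,k})\,;\ y\in10B_{j,k}\big\}.\tag{2.4}$$

**Theorem 2.5.** *For $0<d<n$ and $\tau>0$ there are $\varepsilon>0$ and $C\ge1$ with the following property. If $E$ has an $\varepsilon$-coherent family with $\sum_k\gamma_k(y)^2\le M$ on $E$, then there is a bijection $g$ of $\mathbb R^n$ such that (1.8) holds and $g(P_0)$ is a $\tau$-Reifenberg-flat set containing $E$.*

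The proof uses two small parameters: $\rho=10^{-q}$, which depends only on $n$, and $\kappa$, which depends on $n$ and $\tau$. We take $\varepsilon\le c\kappa\rho$. In Sections 3–5 the constants $c$ and $C$ depend only on $n$, and in particular not on $\rho$ or $\kappa$. For matrices, $\langle A,A'\rangle=\operatorname{tr}(A^TA')$ and $|A|^2=\langle A,A\rangle$.

## 3. Defining functions

We only use the scales $\ell_k=\rho^k=r_{qk}$. The $k$-th step passes from the planes of scale $\ell_k$ to those of scale $\ell_{k+1}$. We fix $k$ and, until the end of Section 5, *we take $\ell_{k+1}$ as the unit of length*.

Indices $i,j$ now run over the disjoint union of $J_{qk}$ and $J_{q(k+1)}$, and we write $B_j$ and $P_j$. Let $n_j(x)$ be $x$ minus its orthogonal projection on $P_j$. Then $N_j=Dn_j$ is the orthogonal projection on the normal space, $N_jn_j=n_j$, and $|n_j|=\operatorname{dist}(\cdot,P_j)$.

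Set $\Omega=\{\operatorname{dist}(\cdot,E)<1\}$. If $x\in\Omega\cap6B_i\cap6B_j$, there is a point $y\in E\cap10B_i\cap10B_j$ with $|x-y|<1$. Apply (2.2) at $y$, and apply (2.3) along a chain of balls, one for each intermediate generation, whose triples contain $y$. Since $\varepsilon\le c\kappa\rho$, we get
$$|n_i-n_j|+|N_i-N_j|\le\kappa\quad\text{and}\quad|n_j|\le2\qquad\text{on }\Omega\cap6B_i\cap6B_j.\tag{3.1}$$

Each step will lose a derivative, so we work in a Gevrey class. Call $f$ *tame* if $|D^mf|\le C^{m+1}(m!)^2$ for all $m\ge0$, with $C=C(n)$. Equivalently, $f$ is bounded and
$$[f]_s=\sum_{m\ge1}\frac{s^m}{(m!)^2}\sup\|D^mf\|\tag{3.2}$$
is bounded for some $s=s(n)>0$. Here $\|\cdot\|$ is the norm of multilinear maps. We have
$$[f\circ h]_s\le[f]_{[h]_s},\qquad[f]_{\lambda s}\le\lambda[f]_s\quad\text{for }\lambda\le1.\tag{3.3}$$
The first inequality follows from Faà di Bruno's formula, because $p!\,m_1!\cdots m_p!\le(m_1+\dots+m_p)!$ when all $m_i\ge1$. Tame functions are therefore stable under sums of bounded overlap, products, derivatives, and composition with a function that is analytic near a fixed compact set containing their values. Tame bump functions exist.

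Choose tame bumps, equal to $1$ on $4B_j$ and supported in $5B_j$. In each of the two generations, divide them by their sum to get a partition of unity on $\Omega$. For $0\le t\le1$, multiply the coarse partition by $1-t$ and the fine one by $t$. This gives weights $\theta_j(x,t)\ge0$ with $\sum_j\theta_j=1$. Also choose tame $\chi_j\ge0$, equal to $1$ on $5B_j$ and supported in $6B_j$.

By (3.1), $\overline N=\sum_j\theta_jN_j$ is within $\kappa$ of an orthogonal projection of rank $n-d$. Let $N$ be its spectral projection for the eigenvalues near $1$. Let $\overline N^+$ be the inverse of $\overline N$ on the range of $N$, extended by $0$ on the kernel of $N$. Both are analytic functions of $\overline N$. Set
$$F=\sum_j\theta_jn_j,\qquad\Psi=\overline N^+F.\tag{3.4}$$
The zero set of $\Psi$ is the surface that we want to follow.

Let $\mathcal I$ be the class of functions on $\Omega$ whose entries have the form $\sum_ja_j\cdot n_j$, where $a_j$ is tame and vanishes outside $5B_j$. This class is stable under multiplication by tame functions. All our bounds are uniform in $t$.

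**Lemma 3.5.** *We have $N\Psi=\Psi$ and $N=\sum_j\theta_jN_j\overline N^+$. The functions $\Psi$, $\partial_t\Psi$, and $D\Psi-N$ lie in $\mathcal I$. The functions $\kappa^{-1}\partial_t\Psi$, $\kappa^{-1}(D\Psi-N)$, and $\kappa^{-1}\partial_tN$ are tame.*

The first two identities are clear. For a vector $e$,
$$\partial_e\Psi-Ne=(\partial_e\overline N^+)F+\overline N^+\sum_j(\partial_e\theta_j)n_j,$$
and $\partial_t\Psi$ is given by the same right-hand side, with $\partial_t$ in place of $\partial_e$. This proves the claim about $\mathcal I$. For $\partial=\partial_e$ or $\partial_t$ we have $\sum_j\partial\theta_j=0$, so
$$\partial\overline N=\sum_{i,j}\theta_i(\partial\theta_j)(N_j-N_i),\qquad\sum_j(\partial\theta_j)n_j=\sum_{i,j}\theta_i(\partial\theta_j)(n_j-n_i).$$
The last claim now follows from (3.1). □

The matrix $Q=I+N(D\Psi-N)N$ is close to $I$, commutes with $N$, and satisfies $QN=N\,D\Psi\,N$. Set
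$$u=-Q^{-1}N\partial_t\Psi,\qquad\Pi=I-Q^{-1}N\,D\Psi.\tag{3.6}$$
Then $u$ and $\Pi-(I-N)$ lie in $\mathcal I$, the function $\kappa^{-1}u$ is tame, and
$$Nu=u,\qquad N(\partial_t\Psi+D\Psi\,u)=0,\qquad N\,D\Psi\,\Pi=0.\tag{3.7}$$

## 4. Definition of the mappings $g_k$

Set $g_0=\mathrm{id}$, and suppose that the diffeomorphism $g_k$ of $\mathbb R^n$ is defined. We record its distortion by
$$H=(Dg_k\,Dg_k^T)\circ g_k^{-1},\quad T=\operatorname{tr}(H+H^{-1}),\quad V_k=\log T,\quad Z_k=(Z^+,Z^-)=\Big(\frac HT,\frac{H^{-1}}T\Big),\tag{4.1}$$
and set $\sigma=Z^+-Z^-$. Note that $Z_k$ takes its values in a fixed compact set, however large the distortion is. Our induction assumption, which is trivial for $k=0$, is that
$$[Z_k]_1\le1\quad\text{on }\mathbb R^n,\text{ in the unit }\ell_{k+1}.\tag{4.2}$$

Set $U=\sum_j\chi_j^2n_j$, and define two vector fields on $\Omega$ by
$$Y=-\kappa\,(\Pi\sigma U+\sigma\Psi)\big|_{t=0},\qquad X=u-(Du)^T\Psi.\tag{4.3}$$
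The field $Y$ acts against the distortion. In $X$, the first term moves the surface, and the second makes this motion nearly a rotation.

Let $\zeta$ be tame, equal to $1$ where $\operatorname{dist}(\cdot,E)\le1/2$, and equal to $0$ where $\operatorname{dist}(\cdot,E)\ge 9/10$. Set $\xi_t=\zeta Y$ for $-1\le t<0$ and $\xi_t=\zeta X$ for $0\le t\le1$. For $t<0$, the functions $N$ and $\Psi$ keep their values at $t=0$. Let $\varphi_t$ be the flow of $\xi_t$, with $\varphi_{-1}=\mathrm{id}$, and set
$$\varphi=\varphi_1,\qquad g_{k+1}=\varphi\circ g_k.$$

**Lemma 4.4.** *If $\kappa$ and $\rho$ are small enough, then*
$$|\varphi_t-\mathrm{id}|+|D\varphi_t-I|+|D^2\varphi_t|\le C\kappa,\tag{4.5}$$
*and (4.2) holds for $k+1$.*

By (4.2) and Section 3, $\kappa^{-1}\xi_t$ is tame. So $\sup|\xi_t|+[\xi_t]_s\le C\kappa$ for some $s=s(n)$. By (3.3), if $2C\kappa\le s/2$, the Picard iteration for the flow preserves the bound $[\varphi_t]_{s/2}\le s$. Hence $[\varphi_t-\mathrm{id}]_{s/2}\le2C\kappa$, and (4.5) follows. The same bounds hold for $\varphi^{-1}$.

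Next, $Z_{k+1}\circ\varphi$ is the pair $(D\varphi\,Z^+D\varphi^T,\ D\varphi^{-T}Z^-D\varphi^{-1})$ divided by the sum of the two traces, and this sum is close to $1$. So $Z_{k+1}$ is tame: $[Z_{k+1}]_{s'}\le C'$, with $s'$ and $C'\geq 1$ depending only on $n$. We choose $\rho\le s'/C'$. Then $[Z_{k+1}]_\rho\le1$ by (3.3), and this is (4.2) in the next unit of length. □

**Lemma 4.6.** *If $\operatorname{dist}(x,E)\le1/4$, then $|\Psi(x,0)|\le2|\Psi(\varphi(x),1)|$.*

The trajectory stays where $\zeta=1$. Denote by a dot the derivative along it. Since $\Psi=N\Psi$, we have $\dot\Psi=\dot N\Psi+N\dot\Psi$. By (3.7), $N\dot\Psi$ equals $-\kappa N\,D\Psi\,\sigma\Psi$ for $t<0$, and $-N\,D\Psi\,(Du)^T\Psi$ for $t>0$. Thus $|\dot\Psi|\le C\kappa|\Psi|$, and the lemma follows. □

## 5. Distortion estimates for one step

Fix $y\in E$. On $B(y,1/2)$ define
$$\gamma=\max_{j\,:\,y\in10B_j}|n_j|,\qquad\nu^2=\sum_j\chi_j^2|\sigma N_j|^2,\qquad\mu=\gamma+\nu,\qquad\delta=\sup_{|e|=1}|DZ_k\cdot\sigma e|.\tag{5.1}$$
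These functions are bounded and $C$-Lipschitz, and $\gamma$ is $1$-Lipschitz. It is important that $\delta$ only involves derivatives in the directions $\sigma e$.

**Lemma 5.2.** *At a point of $B(y,1/2)$, let $v=\sigma e$ with $|e|=1$. Then*
$$|Y|\le C\kappa\gamma,\qquad|DY|\le C\kappa\mu,\qquad|\partial_vDY|\le C(\mu+\delta),\tag{5.3}$$
$$\langle\sigma,DY\rangle\le-c\kappa\nu^2+C\gamma(\mu+\delta).\tag{5.4}$$
*Also $|X|\le C\gamma$, and $DX=R+S$, where $R$ is antisymmetric and*
$$|S|\le C\gamma,\qquad|\langle\sigma,S\rangle|\le C\gamma\mu,\qquad|\sigma R|+|\sigma\,\partial_vR|+|\partial_vS|\le C\mu.\tag{5.5}$$

Let $f=\sum_j a_j\cdot n_j$ be a scalar function of $\mathcal I$. Up to errors of size $C\gamma$, its gradient is $\sum_j N_ja_j$ and its Hessian is $\sum_j(N_jDa_j+Da_j^TN_j)$. Since $\chi_j=1$ on the support of $a_j$,
$$|f|\le C\gamma,\qquad|\sigma\nabla f|+|\langle\sigma,D^2f\rangle|+|\sigma\,D^2f\,\sigma|\le C\mu.\tag{5.6}$$
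In particular $|\partial_vf|\le C\mu$.

Let $w$ be a unit vector. From $\Psi=N\Psi$ we get $(D\Psi-N)w=(\partial_wN)\Psi+N(D\Psi-N)w$. Together with the formula for $N$ in Lemma 3.5 and with $n_j=N_jn_j$, this gives
$$|\sigma N|+|\sigma\,\partial_wN|\le C\nu,\qquad\chi_j|\sigma n_j|+|\sigma(D\Psi-N)|\le C\gamma\nu.\tag{5.7}$$

We start with $X$. Take $R=N\,Du-(Du)^TN$. Since $u=Nu$, we have $(I-N)\partial_wu=(\partial_wN)u$, and so
$$Sw=(\partial_wN)u-(Du)^T(D\Psi-N)w-\sum_\alpha\Psi_\alpha D^2u_\alpha\,w.$$
Thus $X$ and $S$ lie in $\mathcal I$, which gives the bounds on $X$, $S$, and $\partial_vS$. By (5.6) and (5.7), each of the three terms of $S$ contributes at most $C\gamma\mu$ to $\langle\sigma,S\rangle$. Every term of $\sigma R$ and $\sigma\partial_vR$ begins with $\sigma N$, $\sigma\partial_vN$, $\sigma(Du)^T$, or $\sigma(\partial_vDu)^T$, and each of these is at most $C\mu$. This proves (5.5).

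For $Y$ we compute
$$-\kappa^{-1}\partial_wY=(I-N)\sigma\sum_j\chi_j^2N_jw+\sigma Nw+\Pi(\partial_w\sigma)U+(\partial_w\sigma)\Psi+\mathcal Ew,$$
where
$$\mathcal Ew=(\Pi-I+N)\sigma\sum_j\chi_j^2N_jw+(\partial_w\Pi)\sigma U+2\Pi\sigma\sum_j\chi_j(\partial_w\chi_j)n_j+\sigma(D\Psi-N)w.$$
By (5.7), $|\mathcal E|\le C\gamma\nu$. The first two bounds in (5.3) follow.

Now $\langle\sigma,DY\rangle=\sum_\alpha e_\alpha\cdot\partial_{\sigma e_\alpha}Y$ for an orthonormal basis $\{e_\alpha\}$. So the terms with $\partial_w\sigma$ contribute at most $C\kappa\gamma\delta$. The first two terms contribute
$$-\kappa\Big(\sum_j\chi_j^2|(I-N)\sigma N_j|^2+|\sigma N|^2\Big)\le-c\kappa\nu^2,$$
because $|N\sigma N_j|\le|\sigma N|$ and $\sum_j\chi_j^2\le C$. This proves (5.4).

It remains to estimate $\partial_v\partial_wY$. Consider the terms of $\partial_v\partial_w(\Pi\sigma\chi_j^2n_j)$. Those where $n_j$ is not differentiated are at most $C\gamma$. The one where $n_j$ receives $\partial_v$ is at most $C\chi_j|N_jv|\le C\nu$. The last one is $\partial_v(\Pi\sigma\chi_j^2)N_jw$, which is at most $C(\nu+\delta)$. Similarly,
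$$|\partial_v\partial_w(\sigma\Psi)|\le C\big(\gamma+|\partial_v\Psi|+\delta+|\sigma\partial_vN|+|\partial_v(D\Psi-N)|\big)\le C(\mu+\delta).$$
This completes the proof of (5.3). □

**Proposition 5.8.** *Let $x\in B(y,1/4)$, and evaluate $\gamma,\nu,\mu,\delta$ at $x$. Let $\delta'$ be the analogue of $\delta$ for $Z_{k+1}$ at $\varphi(x)$, computed in the unit $\ell_{k+2}$. Then*
$$V_{k+1}(\varphi(x))\le V_k(x)-c\kappa\nu^2+C\gamma(\mu+\delta),\tag{5.9}$$
$$\delta'\le C\rho(\mu+\delta).\tag{5.10}$$

Set $x(t)=\varphi_t(x)$ and $A=D\xi_t(x(t))$. Let $V(t)$, $Z(t)$, $\sigma(t)$ be the quantities of (4.1) for $\varphi_t\circ g_k$, at the point $x(t)$. Denote the initial values of $Z$ and $\sigma$ by $Z_*$ and $\sigma_*$. From $\dot H=AH+HA^T$ we get
$$\dot V=2\langle\sigma(t),A\rangle,\qquad\dot Z^+=AZ^++Z^+A^T-\dot VZ^+,\qquad\dot Z^-=-A^TZ^--Z^-A-\dot VZ^-.\tag{5.11}$$
Write the last two equations as $\dot Z=\Phi(Z,A)$, where $\Phi$ is polynomial in $Z$ and linear in $A$.

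For antisymmetric $R$ we have $\Phi(Z,R)=([R,Z^+],[R,Z^-])$. Moreover
$$Z^+-I/T=\sigma H(I+H)^{-1},\qquad Z^--I/T=-\sigma(I+H)^{-1},$$
and the factors next to $\sigma$ are bounded and commute with it. Hence
$$|\Phi(Z_*,R)|\le C|\sigma_*R|\quad\text{for antisymmetric }R.\tag{5.12}$$

Since $|\xi_t|\le C\gamma$ pointwise, Gronwall's lemma gives $|x(t)-x|\le C\gamma(x)$. So the fixed functions $\sigma,\gamma,\nu,\delta$ of Lemma 5.2 change by at most $C\gamma(x)$ along the trajectory. Therefore (5.3)–(5.5) hold at $x(t)$ with $\sigma,v,\gamma,\nu,\delta$ replaced by their values at $x$. We use them in this form.

For $t\le0$, (5.3) gives $|Z(t)-Z_*|\le C\kappa\mu$. Thus
$$\dot V\le2\langle\sigma_*,DY\rangle+C\kappa^2\mu^2\le-c\kappa\nu^2+C\gamma(\mu+\delta)$$
if $\kappa$ is small. For $t\ge0$, (5.5) and (5.12) give $|\dot Z|\le C\mu+C|Z-Z_*|$, so $|Z(t)-Z_*|\le C\mu$. Then $\dot V=2\langle\sigma(t),S\rangle\le C\gamma\mu$. We integrate and get (5.9).

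Next let $v=\sigma_*e$ with $|e|=1$, and set $v(t)=D\varphi_t(x)v$. We have $|Av|\le C\mu$ by (5.3) and (5.5), so $|v(t)-v|\le C\mu$. Let $z(t)$ be the derivative of $Z(t)$ with respect to the initial point, in the direction $v$. Then $|z(-1)|\le\delta$, and
$$|\dot z|\le C|z|+\big|\Phi(Z(t),\partial_{v(t)}D\xi_t)\big|\le C|z|+C\mu+\big|\Phi(Z_*,\partial_vD\xi_t)\big|\le C|z|+C(\mu+\delta)$$
by (5.3), (5.5), and (5.12). So $|DZ_{k+1}\cdot v(1)|=|z(1)|\le C(\mu+\delta)$.

Finally $|\sigma(1)e-v(1)|\le C\mu$, and $DZ_{k+1}$ is bounded. Hence $|DZ_{k+1}\cdot\sigma(1)e|\le C(\mu+\delta)$. The change of unit multiplies this by $\rho$, and we get (5.10). □

## 6. Lipschitz properties of $g$

We return to the original unit of length and prove Theorem 2.5. We first show that
$$V_m\le C(n,\kappa)(1+M)\quad\text{on }\mathbb R^n,\text{ for all }m.\tag{6.1}$$

Fix $x_0$ and set $x_k=g_k(x_0)$. Let $l<m$ be the largest index such that $\operatorname{dist}(x_l,E)<\ell_{l+1}$. If there is none, $V_m(x_m)=\log2n$. Otherwise the steps after the $l$-th are the identity near the trajectory, so $V_m(x_m)\le V_l(x_l)+C$ by (4.5).

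Choose $y\in E$ with $|x_l-y|<\ell_{l+1}$, and set $a_k=|x_k-y|/\ell_{k+1}$. By (4.5), $a_k\le\rho+C\kappa<1/4$ for $k<l$. So Proposition 5.8 applies to $x_k$ and $y$ for all $k<l$. Denote by $\gamma,\nu,\mu,\delta$ the resulting sequences, and by $\|\cdot\|$ the $\ell^2$ norm over $0\le k<l$.

Set $\Gamma_k=\rho^{-1}\gamma_{qk}(y)+\gamma_{q(k+1)}(y)$. By Lemma 5.2, the $k$-th step moves $y$ by at most $C\Gamma_k\ell_{k+1}$. Its inverse is $2$-Lipschitz, so
$$a_k\le2\rho\,a_{k+1}+C\Gamma_k.$$
The $k$-th term of $\gamma$ is at most $\Gamma_k+a_k$, and $a_l\le1$. Hence $\|\gamma\|^2\le C\rho^{-2}(1+M)$.

We may assume that $C\rho\le1/2$ in (5.10). The first term of $\delta$ vanishes, so $\|\delta\|\le\|\mu\|\le\|\gamma\|+\|\nu\|$. Summing (5.9) gives
$$V_l(x_l)-\log2n\le-c\kappa\|\nu\|^2+C\|\gamma\|\big(\|\gamma\|+\|\nu\|\big)\le C\kappa^{-1}\|\gamma\|^2,$$
and (6.1) follows.

Thus the diffeomorphisms $g_m$ are $e^{C(1+M)}$-bi-Lipschitz. By (4.5) they converge uniformly, and so do their inverses. The limit $g$ is a bijection, and it satisfies (1.8) if $\kappa$ is small.

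Next let $y\in E$ and $x_0=g_m^{-1}(y)$. As above, $|x_k-y|<\ell_{k+1}/4$ for $k<m$. The function $\Psi$ at the end of one step agrees with $\Psi$ at the start of the next. At the start of the first step, $|\Psi|=\operatorname{dist}(\cdot,P_0)$. So Lemma 4.6 and (2.2) give
$$\operatorname{dist}(g_m^{-1}(y),P_0)\le C2^m\varepsilon\rho^m.$$
We let $m$ tend to infinity and get $y\in g(P_0)$.

Finally, we claim that in each ball of radius $\ell_k$ centered on it, $g_k(P_0)$ is a graph over its tangent plane at the center, with second derivatives at most $C_1\kappa/\ell_k$. This follows by induction if $C_1$ is large. Indeed the change of unit turns the bound $C_1\kappa$ into $C_1\kappa\rho$, and by (4.5) the next step at most doubles it and adds $C\kappa$. Since $|g-g_k|\le C\kappa\ell_{k+1}$, the set $g(P_0)$ is $C\kappa$-flat at all scales between $\ell_{k+1}$ and $\ell_k$. At scales larger than $1$ we use $P_0$. Theorem 2.5 follows. □

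## 7. Variants and comparison with the earlier conditions

**Proof of Theorem 1.6.** Let $\{x_{j,k}\}$ be a maximal $r_k$-separated subset of $E$. Take $P_{j,k}=P(0,10)$ for $k\le2$, and $P_{j,k}=P(x_{j,k},r_{k-3})$ for $k\ge3$. By (1.1) and (1.2), this family is $C\varepsilon$-coherent. If $y\in10B_{j,k}$, then $|y-x_{j,k}|<r_{k-1}$, so $\gamma_k(y)\le10^3b_{k-3}(y)$ for $k\ge3$. We apply Theorem 2.5. □

**Remark 7.1.** For a coherent family, let $\alpha_k(y)$ be the largest value of $d_{y,r_k}(P_{j,k},P_{i,k+1})$ with $y\in10B_{j,k}\cap10B_{i,k+1}$. Then $\gamma_k\le\gamma_{k+1}/10+\alpha_k$, so $\sum_k\gamma_k^2\le2\sum_k\alpha_k^2$.

When $E$ is Reifenberg-flat, Sections 12 and 13 of [DT] select planes whose mutual distances near $y$ are controlled by $\beta_\infty(y,r_{k-3})$, or by its $L^1$ analogue $\beta_1(y,r_{k-3})$. So Theorem 2.5 applies under the hypotheses of Theorems 1.13 and 1.18 of [DT].

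**Example 7.2.** Let $E=\{0\}\cup\{\pm te^{i\varepsilon\log t}\,;\ 0<t\le1\}\subset\mathbb C$, and take the $x_{j,k}$ in $E$. If $|x_{j,k}|\le100r_k$, let $P_{j,k}$ be the line $\mathbb Re^{i\varepsilon\log r_k}$. Otherwise let it be the tangent line at $x_{j,k}$. This family is $C\varepsilon$-coherent, and
$$\gamma_k(y)\le C\varepsilon\min\big(|y|/r_k,\ r_k/|y|\big)^{1/2}.$$
So Theorem 2.5 applies with $M=C\varepsilon^2$, although $\sum_k\beta_\infty(0,r_k)^2=+\infty$. Products with $\mathbb R^{d-1}$ give examples in all dimensions.

## 8. Small Jones numbers and no bi-Lipschitz parameterization

We now prove Theorem 1.9. We may take $n=d+1$, and we write points as $p=(x,w)\in\mathbb R^{d-1}\times\mathbb C$. Fix a small $\eta>0$.

The set will contain strips and bands at three nearby heights. We shall force an embedding in $\mathbb R^d$ to keep them straight. One of the three levels then separates the other two, although these are joined by a ramp that avoids it.

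**The pattern.** Let $W\ge10$ be an integer and let $0<z<\eta$. Set $h_j=1$, $1+\eta$, or $1-\eta$ according as $j\equiv0$, $1$, or $2$ modulo $3$. Fix a smooth $6$-periodic function $\Theta:\mathbb R\to[0,\pi]$, equal to $0$ on $[-\frac75,\frac75]$ and to $\pi$ on $[\frac85,\frac{22}5]$.

Choose a smooth $6$-periodic $\omega:\mathbb R\to\mathbb C$, with $|\omega'|+|\omega''|\le C\eta$ and $\omega=h_j$ on $[j-\frac14,j+\frac14]$, as follows. If $j\not\equiv1$, then $\omega$ is real and monotone on $[j,j+1]$. If $j\equiv1$, then on $[j,j+1]$
$$\omega=1+(-1)^{j+1}\lambda e^{i\Theta},\qquad z\le\lambda\le\eta,\qquad\lambda=z\ \text{ on }[j+\tfrac25,j+\tfrac35].$$
The pattern $G=G(W,z)$ is the union of

- the *base* $\{w=0\}$;
- the *strips* $S_j=\{|x_2-j|\le\frac14,\ w=h_j\}$, for $j\in\mathbb Z$;
- the *bands* $D_i=\{iW\le x_1\le(i+\frac12)W,\ w=h_i\}$, for $i\in\mathbb Z$;
- the *ramps* $\{iW\le x_1\le(i+\frac12)W,\ j\le x_2\le j+1,\ w=\omega(x_2)\}$, for $j\equiv i+1$.

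Let $G^\flat$ be the union of the base, the strips, and the bands. On a ramp over $D_i$ we have $|w-h_i|\ge z$, so this ramp does not meet $D_i$. We record three facts about points $p,p'\in G$.

**(8.1)** *The set $G\cap B(p,z/2)$ lies in the graph of a constant or of $\omega(x_2)$. The gradient of this function vanishes at $p$ if $p\in G^\flat$.*

Indeed, if the ball meets a band, all the points of $G$ in it have the same height.

**(8.2)** *If $|p-p'|\le\frac12$, then $|w-w'|\le2\eta$ and $\operatorname{dist}(w'-w,\mathbb Re^{i\Theta(x_2)})\le C\eta|x-x'|$.*

This is clear when both points lie on the base, on a band, or on the graph of $\omega$. If $p$ lies on a band and $p'$ on a strip or a ramp, then $w'-w\in\mathbb Re^{i\Theta(x_2')}$, and $\Theta$ is Lipschitz.

**(8.3)** *For $t>0$ there is a line $L\subset\mathbb C$ through $0$ such that $\operatorname{dist}(w'-w,L)\le Cz\min(t,1)$ for $p'\in G\cap B(p,t)$.*

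We can take $L=\mathbb R$ if $t\ge\frac12$, or if the ball meets no ramp, or if $\sin\Theta(x_2)$ vanishes somewhere on the ball. In the remaining case $w'$ is $1$ or $1\pm ze^{i\Theta(x_2')}$, and we take $L=\mathbb Re^{i\Theta(x_2)}$.

**The set.** Let the sequence $\{W_m\}_{m\ge1}$ take each integer value $W\ge10$ infinitely often. Set
$$z_m=2^{-m}\eta,\qquad G_m=G(W_m,z_m),\qquad s_1=\tfrac1{10},\qquad s_{m+1}=z_m^3s_m.$$
Let $E$ be the set of points $(x,\sum_ms_mw_m)$ such that $|x|\le\frac12$, such that $(x/s_m,w_m)\in G_m$ for all $m$, and such that all the $w_l$ with $l>m$ vanish whenever $(x/s_m,w_m)\notin G_m^\flat$. Thus nothing is built on a ramp. The set $E$ is compact and contains $0$. We fix one representation of each $p\in E$ and write $p_m=(x,s_mw_m)$.

Say that $r$ has *generation* $m$ if $z_m^2s_m\le r<z_{m-1}^2s_{m-1}$. For $m=1$ there is no upper bound, and we set $s_0=+\infty$. We claim that if $p,p'\in E$ and $|p-p'|\le r$, then
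$$|p_m-p_m'|\le3r,\qquad w'-w=A_{p,m}(x'-x)+s_m(w_m'-w_m)+O\big(s_{m+1}+r^2/s_{m-1}\big),\tag{8.4}$$
where $A_{p,m}$ is linear and $|A_{p,m}|\le C\eta$.

To see this, let $l\le m$, and suppose that $|p_i-p_i'|<z_is_i/2$ for all $i<l$. By (8.1), each $s_i(w_i'-w_i)$ with $i<l$ is a linear function of $x'-x$, up to an error $C\eta r^2/s_i$. At most one of these linear functions is nonzero, because $p$ lies on at most one ramp outside $G^\flat$. Hence $|p_l-p_l'|\le2r+3s_{l+1}$. This is less than $z_ls_l/2$ if $l<m$, and at most $3r$ if $l=m$. So (8.4) follows by induction on $l$.

By (8.3) and (8.4), for $r$ of generation $m$,
$$\beta_\infty(p,r)\le C\big(z_m\min(1,s_m/r)+s_{m+1}/r+r/s_{m-1}\big).$$
Summing over the scales gives
$$\sum_k\beta_\infty(p,r_k)\le C\sum_mz_m\log(1/z_m)\le C\eta\log(1/\eta).$$

**Coherent planes.** Let $\phi_m(t)$ be $1$ on $[z_m^{3/2},\eta^{1/2}]$, be $0$ outside $(z_m^2,\eta^{1/4})$, and be affine in $\log t$ on the two remaining intervals. For $r$ of generation $m$, set $t=r/s_m$ and
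$$P(p,r)=p+\mathbb R^{d-1}\times\mathbb Re^{i\theta},\qquad\theta=\phi_m(t)\,\Theta(x_2/s_m).$$
Then (1.1) holds with the constant $C\eta^{1/2}$. Indeed, by (8.4) only the term $s_m(w_m'-w_m)$ needs attention, and there are four cases.

- For $t\ge\eta^{1/4}$ we have $\theta=0$ and $|\operatorname{Im}(w_m'-w_m)|\le2z_m$.
- For $\eta^{1/2}\le t\le\eta^{1/4}$ we use the first bound in (8.2).
- For $z_m^{3/2}\le t\le\eta^{1/2}$ we use the second bound in (8.2).
- For $t\le z_m^{3/2}$ we use (8.1).

The angle $\theta$ changes by at most $C/\log(1/\eta)$ when $r$ is multiplied by $10$, or when $p$ moves by $100r$. Together with (1.1) at the scale $10^3r$, this gives (1.2) with the constant $C/\log(1/\eta)$. So $E$ has the required flatness properties if $\eta$ is small.

**An extremal derivative.** Suppose that $f:E\to\mathbb R^d$ is $K$-bi-Lipschitz, and extend it to a $K$-Lipschitz map on $\mathbb R^{d+1}$.

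Call a *floor* a set $O\times\{\sum_{l\le m}s_lw_l\}$, where $O\subset B(0,\frac12)$ is open and $(x/s_l,w_l)\in G_l^\flat$ for $x\in O$ and $l\le m$. For each $m'>m$, the set $E$ contains the part of $s_{m'}G_{m'}$ over $O$, translated so that its base is this floor. The interiors of its strips and bands are again floors.

Let $\mathcal K$ be the closure of the set of derivatives of $f$ along floors. It is a compact set of $K$-bi-Lipschitz linear maps from $\mathbb R^{d-1}$ to $\mathbb R^d$. Write its elements as $(a',b')$, where $a'$ is the first column. Choose $A=(a,b)\in\mathcal K$ by first maximizing $|a|$, and then $|b|$. By compactness, for each $\tau>0$ there is $\Lambda\ge1$ such that
$$|a'|\le|a|,\qquad\Lambda|a'|^2+|b'|^2\le\Lambda|a|^2+|b|^2+\tau\tag{8.5}$$
on $\mathcal K$, and hence on its convex hull.

Set $\alpha=\eta/(10K)$. Choose $R$, a multiple of $6$ that is large compared to $K^2$. Then choose $\tau$ small, depending on $\alpha$, $R$, and $K$. Finally choose $W$, a multiple of $2R$ that is large compared to $\Lambda K^2/\tau$.

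Take points of floors where $f$ is differentiable along the floor, with derivatives tending to $A$. Near each of them, blow up $f$ at a sufficiently small scale $s_m$ with $W_m=W$, centering at a point of the period lattice of the pattern. We obtain $K$-Lipschitz maps $f_l$ that are $K$-bi-Lipschitz on larger and larger parts of patterns $G(W,z)$, where $z$ depends on $l$. A subsequence converges locally uniformly to a map $f_\infty$, which is $K$-bi-Lipschitz on $G^\flat$ and equal to $A$ on the base. On the strips and bands its derivative satisfies (8.5) almost everywhere, by weak convergence.

Set $v(x,w)=f_\infty(x,w)-Ax$. Then $|v|\le2K$ on $G^\flat$. The first part of (8.5) gives $|\partial_1v|^2\le-2a\cdot\partial_1v$. So $\int|\partial_1v|^2\,dx_1\le8K^2$ on almost every line of a strip that is parallel to the $x_1$-axis. We translate by large multiples of $3We_1$, and take a further limit and a diagonal subsequence of the $f_l$. We may then assume that
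$$v\text{ does not depend on }x_1\text{ on any strip.}\tag{8.6}$$

On the bands, the second part of (8.5) gives
$$|Dv|^2\le\tau-2\Lambda a\cdot\partial_1v-2\langle b,(\partial_2v,\dots,\partial_{d-1}v)\rangle.$$
Since $v$ is bounded, the mean of $|Dv|^2$ on a coordinate cube of side $W/2$ in a band is at most $\tau+C\Lambda K^2/W\le2\tau$.

Cut $[0,W/2]^{d-1}$ into cubes of side $R$. One of them, $Q_0$, has the property that for $i=0,1,2$, the mean of $|Dv(\cdot,h_i)|^2$ on $Q_i=Q_0+iWe_1$ is at most $6\tau$. Since $v$ is $2K$-Lipschitz and $\tau$ is small, Poincaré's inequality gives vectors $v_i$ with
$$|f_\infty(x,h_i)-Ax-v_i|\le\alpha\quad\text{for }x\in Q_i,\ i=0,1,2.\tag{8.7}$$

**The contradiction.** Let $\psi$ be a linear form of norm $1$ on $\mathbb R^d$ that vanishes on the range of $A$. Let $\pi$ be the orthogonal projection on this range. Let $x^i$ be the center of $Q_i$, and set $c_i=\psi(v_i)$, with indices modulo $3$. We need the following fact.

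**(8.8)** *Let $\widetilde f$ be continuous, with $|\widetilde f(x)-Ax-v_i|\le2\alpha$ on $Q_i$. Let $\Gamma$ be a path along which $\psi$ goes from below $c_i-2\alpha$ to above $c_i+2\alpha$, and such that $|\pi(\Gamma-Ax^i-v_i)|\le10K$. Then $\Gamma$ meets $\widetilde f(Q_i)$.*

Indeed, consider the map
$$(x,t)\mapsto\big(A^{-1}\pi(\widetilde f(x)-\Gamma(t)),\ \psi(\Gamma(t)-\widetilde f(x))\big)$$
on $Q_i\times[0,1]$. Its first component is $x-x^i+O(K^2)$, so each coordinate has opposite signs on the two corresponding faces. By the Poincaré–Miranda theorem, the map has a zero.

Let $j$ be an integer with $0\le j-x_2^0\le3$. Let $L_j\subset S_j$ be the line parallel to $e_1$ on which $x_2=j$ and $x_l=x_l^0$ for $l\ge3$. It crosses $Q_i\times\{h_i\}$ when $i\equiv j$. So (8.6) and (8.7) give $|\psi\circ f_\infty-c_j|\le\alpha$ on all of $L_j$.

Suppose that $i\not\equiv j$, and let $p\in L_j$ have first coordinate $x_1^i$. By (8.8), the line through $f_\infty(p)$ normal to the range of $A$ meets $f_\infty(Q_i\times\{h_i\})$. The intersection point is within $|c_i-c_j|+2\alpha$ of $f_\infty(p)$. But $\operatorname{dist}(p,D_i)\ge\eta$, so this distance is at least $\eta/K=10\alpha$. Hence $|c_i-c_j|\ge8\alpha$.

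Now let $c_i$ be the middle one of $c_0,c_1,c_2$. Choose $j\equiv i+1$ with $0\le j-x_2^0\le2$. Consider the path in the ramp over $D_i$ that goes from $L_j$ to $L_{j+1}$, with $x_1=x_1^i$ and with $x_2$ as the only horizontal coordinate that varies. For large $l$, its image by $f_l$ satisfies the assumptions of (8.8) with $\widetilde f=f_l(\cdot,h_i)$, possibly after reversing its direction. So this image meets $f_l(Q_i\times\{h_i\})$. This is impossible, because the ramp is disjoint from $D_i$ and $f_l$ is injective on this part of the pattern. Theorem 1.9 follows. □

## References

[AS] J. Azzam and R. Schul, An Analyst's Traveling Salesman Theorem for sets of dimension larger than one, Math. Ann. 370 (2018), 1389–1476.

[BHS] D. Bate, M. Hyde, and R. Schul, Uniformly rectifiable metric spaces: Lipschitz images, bi-lateral weak geometric lemma and corona decompositions, arXiv:2306.12933.

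[BK] D. Burago and B. Kleiner, Separated nets in Euclidean space and Jacobians of biLipschitz maps, Geom. Funct. Anal. 8 (1998), 273–282.

[DT] G. David and T. Toro, Reifenberg parameterizations for sets with holes, Mem. Amer. Math. Soc. 215 (2012), no. 1012. We use the numbering of arXiv:0910.4869.

[ENV] N. Edelen, A. Naber, and D. Valtorta, Effective Reifenberg theorems in Hilbert and Banach spaces, Math. Ann. 374 (2019).

[FMN] C. Fefferman, S. Mitter, and H. Narayanan, Testing the manifold hypothesis, J. Amer. Math. Soc. 29 (2016), 983–1049.

[Gh] S. Ghinassi, Sufficient conditions for $C^{1,\alpha}$ parametrization and rectifiability, arXiv:1709.06015.

[HHM] J. Hoffman, M. Hyde, and M. Mourgoglou, Parabolic Reifenberg parametrizations and corona decompositions, with applications to singular integrals, arXiv:2610.42142.

[HBL] T. R. Huang, Y. K. Bian, and X. Y. Li, Quasisymmetric parametrizations and ambient extensions for chord-arc hypersurfaces with small constant, arXiv:2612.41019.

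[R] E. R. Reifenberg, Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type, Acta Math. 104 (1960), 1–92.

[To] T. Toro, Geometric conditions and existence of bi-Lipschitz parameterizations, Duke Math. J. 77 (1995), 193–227.

[U] A. Uchiyama, A constructive proof of the Fefferman–Stein decomposition of $BMO(\mathbb R^n)$, Acta Math. 148 (1982), 215–241.
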